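\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\U}{\mathbb U}
\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ve}{\mathfrak u}
\DeclareMathOperator{\tr}{tr}

\title{A PDE approach to fractional diffusion\\ with optimal order and linear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal order at which fractional powers of an elliptic operator in a bounded domain of $\R^n$ can be approximated through the Caffarelli--Silvestre extension. We solve the extension problem on a family of truncated cylinders, whose height decreases as the mesh of the base is refined, and join the solutions through Poisson problems. With first degree tensor product elements, $n\ge2$, and $N$ unknowns in total, the energy error is $O(N^{-1/n})$ for data in $\HH^{1-s}(\Omega)$, and the error of the trace in $\HH^s(\Omega)$ is $O(N^{-(2-s)/n})$ for data in $\HH^{2-2s}(\Omega)$. These estimates contain no logarithms, match the Kolmogorov widths, and extend to higher degree and to nonconvex domains. We prove that sparse tensor product spaces with linear elements in $\Omega$ must lose a logarithm. On nested shape regular meshes, the trace is computed to full accuracy in $O(N)$ operations.
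\end{abstract}

\section{Introduction}
Fractional powers of elliptic operators are a standard model of anomalous diffusion. Since they are nonlocal, numerical methods usually replace them by several local problems, or by one local problem in a higher dimension. It is natural to ask whether this must cost more than solving a single Poisson problem. We show that, up to a constant, it need not.

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, let $s\in(0,1)$, and let $\LL=-\Delta$ carry homogeneous Dirichlet conditions. The problem is
\begin{equation}\label{eq:prob}
 \LL^s u=f\quad\text{in }\Omega .
\end{equation}
By \cite{CS,ST}, $u$ is the trace at $y=0$ of the solution $\ve$, on $\C=\Omega\times(0,\infty)$, of
\begin{equation}\label{eq:ext}
 \operatorname{div}(y^\alpha\nabla\ve)=0\ \text{ in }\C,\qquad
 \ve=0\ \text{ on }\partial\Omega\times(0,\infty),\qquad
 -\lim_{y\downarrow0}y^\alpha\ve_y=d_sf,
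\end{equation}
where $\alpha=1-2s$ and $d_s=2^{1-2s}\Gamma(1-s)/\Gamma(s)$. Nochetto, Ot\'arola and Salgado \cite{NOS} truncated $\C$ and used first degree tensor product elements on a mesh graded towards $y=0$. Their main result \cite[Theorem 5.4 and Remark 5.5]{NOS} bounds the error of the Galerkin solution $V$ with $N$ unknowns by
\begin{equation}\label{eq:NOS}
 \|\nabla(\ve-V)\|_{L^2(\C,y^\alpha)}\lesssim(\log N)^s\,N^{-1/(n+1)}\|f\|_{\HH^{1-s}(\Omega)} .
\end{equation}

Our strategy is to apply their scheme on several cylinders. The finest mesh of $\Omega$, of size $h$, carries a single layer of elements of height $h$. Coarser meshes carry taller cylinders with more layers. Differences of the discrete solutions are transferred to the finest mesh by a Poisson problem and added. This gives a function $\V$, with trace $U$, that is determined by $N\approx h^{-n}$ unknowns. For first degree elements and $n\ge2$ we prove
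\begin{equation}\label{eq:intro}
\begin{aligned}
 \|\nabla(\ve-\V)\|_{L^2(\C,y^\alpha)}&\lesssim N^{-1/n}\|f\|_{\HH^{1-s}(\Omega)},\\
 \|u-U\|_{\HH^s(\Omega)}&\lesssim N^{-(2-s)/n}\|f\|_{\HH^{2-2s}(\Omega)} .
\end{aligned}
\end{equation}
These are cases of Theorem~\ref{th:main}, which covers convex polytopes, nonconvex polygons and polyhedra, and elements of any degree on polygons. No space of dimension $N$ gives a better order (Proposition~\ref{pr:width}). On convex polytopes and on polygons, $U$ can be computed to this accuracy in $O(N)$ operations (Theorem~\ref{th:cost}).

Let us compare \eqref{eq:intro} with the results obtained after \cite{NOS}. Meidner, Pfefferer, Sch\"urholz and Vexler \cite{MPSV} used $hp$ elements in $y$ and improved the rate in \eqref{eq:NOS} to $N^{-1/n}(\log N)^{2/n}$. The work closest to ours is that of Banjai, Melenk, Nochetto, Ot\'arola, Salgado and Schwab \cite{BMNOSS}. On polygons they reach the order $N^{-1/2}$, up to logarithms, both with $hp$ elements in $y$ and with sparse tensor products of first degree elements. Such a loss is inherent in the spaces: by Proposition~\ref{pr:log}, sums of tensor products built on linear elements in $\Omega$ lose a logarithm already on convex domains, whatever the discretization in $y$.

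The sinc method of Bonito and Pasciak \cite{BP} has an $\HH^s$ error of order $h^{2-s}|\log h|$ for $f\in\HH^{2-2s}(\Omega)$ on convex domains, and solves $O(|\log h|^2)$ problems on the finest mesh \cite{BLP}. The number of such problems also grows with the accuracy for best rational approximation \cite{HLMMV}. Bespalov and Bulle \cite{BB} adapt a separate mesh to each problem and document the savings experimentally. For analytic data, a much smaller class than ours, $hp$ methods converge exponentially \cite{BMS}. We know of no earlier finite element method that attains the orders in \eqref{eq:intro} without loss.

Several of our tools are borrowed. The telescoping sum is the combination technique \cite{GSZ}, applied to \eqref{eq:ext} in \cite{BMNOSS}, with unequal refinement in the two factors as in \cite{GH}. Diagonalization in $y$ comes from \cite{BMNOSS}, and error analysis through resolvents from \cite{BP,Thomee}. The transfer between meshes is a damped form of the iterated Galerkin method \cite{Sloan}. The new observation is that, after this transfer, the difference between meshes of sizes $h$ and $2h$ is concentrated at the scale $y\approx h$, even for data of the limiting regularity (Proposition~\ref{pr:diff}). This is what allows the height of the cylinder to depend on the mesh.

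In \S\ref{sec:prelim} we fix notation and represent Galerkin solutions as integrals of resolvents. Truncation at an arbitrary height is studied in \S\ref{sec:trunc}. In \S\ref{sec:fem} we define the method and estimate the resolvents. Upper and lower error bounds are proved in \S\ref{sec:err}, and the operation count in \S\ref{sec:cost}. Variable coefficients are treated in \S\ref{sec:general}.

\section{Notation and preliminaries}\label{sec:prelim}
Constants hidden in $\lesssim$ may depend on $s$, $\Omega$, the regularity index of $f$, the constants in assumptions (A) and (B) below, and the fixed parameters of the method. They do not depend on $f$, the levels, or the complex parameter $z$. Spaces are complexified when needed.

\subsection{Function spaces}
Let $(\lambda_k,\varphi_k)$ be the $L^2$-orthonormal eigenpairs of $\LL$. By Weyl's law, $\lambda_k\approx k^{2/n}$. The space $\HH^t=\HH^t(\Omega)$ has the norm $\|v\|_t=\|\LL^{t/2}v\|$, where $\|\cdot\|$ is the norm of $L^2(\Omega)$. In particular $\HH^1=H^1_0(\Omega)$. We write $\|W\|_\C=\|\nabla W\|_{L^2(\C,y^\alpha)}$ on the energy space, which consists of the functions in $H^1(\C,y^\alpha)$ that vanish on the lateral boundary. There $\|\tr W\|_s\lesssim\|W\|_\C$ \cite[Proposition 2.5]{NOS}, and the weak form of \eqref{eq:ext} is
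\begin{equation}\label{eq:weak}
 \int_\C y^\alpha\nabla\ve\cdot\nabla W=d_s(f,\tr W)\qquad\text{for all }W .
\end{equation}

Let $L^2_\alpha=L^2((0,\infty),y^\alpha)$ and $X=H^1((0,\infty),y^\alpha)$, and set
\[
 \|v\|_{1,\omega}^2=\|v\|_1^2+\omega^2\|v\|^2,\qquad
 \|\phi\|_{X,\omega}^2=\|\phi'\|_{L^2_\alpha}^2+\omega^2\|\phi\|_{L^2_\alpha}^2 .
\]
For $\omega>0$ and $0\le t\le1$ we then have
\begin{equation}\label{eq:tensor}
 \|v\otimes\phi\|_\C\le\omega^{-1}\|v\|_{1,\omega}\|\phi\|_{X,\omega},\qquad
 \|v\|_t\le\|v\|^{1-t}\|v\|_1^t\le\omega^{t-1}\|v\|_{1,\omega}.
\end{equation}

\subsection{The problem in the extended variable}
Unless stated otherwise, $z\neq0$, $\operatorname{Re}z\ge0$ and $\omega=|z|^{1/2}$. The bilinear form
\[
 \mathfrak a_z(\phi,\chi)=\int_0^\infty y^\alpha(\phi'\chi'+z\phi\chi)\,dy
\]
is bounded in $\|\cdot\|_{X,\omega}$ and satisfies $|\mathfrak a_z(\phi,\bar\phi)|\ge2^{-1/2}\|\phi\|^2_{X,\omega}$. For a closed real subspace $S\subset X$, define $\Psi_z^S$ in its complexification by
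\[
 \mathfrak a_z(\Psi^S_z,\phi)=d_s\phi(0)\qquad\forall\phi\in S,
\]
and put $\Psi_z=\Psi_z^X$. By the Lax--Milgram lemma, $z\mapsto\Psi_z^S$ is well defined and holomorphic on all of $\mathbb C\setminus(-\infty,0]$. Moreover,
\[
 \Psi_z(y)=z^{-s}\psi(\sqrt z\,y),\qquad \psi(t)=2^{1-s}\Gamma(s)^{-1}t^sK_s(t).
\]
For $z>0$ this is shown in \cite[\S\S2.3--2.4]{NOS}, and the general case follows by analytic continuation.

For $\operatorname{Re}t>0$, the expansions of the Bessel function $K_s$ \cite[\S\S9.6--9.7]{AS} give $|\psi(t)-1|\lesssim|t|^{2s}$ if $|t|\le2$, and $|\psi(t)|\lesssim|t|^{s-1/2}e^{-\operatorname{Re}t}$ if $|t|\ge1/2$. Cauchy's estimate on discs of radius $|t|/10$ then shows, for $|\arg t|\le\pi/4$ and fixed $j\ge1$, that
\begin{equation}\label{eq:bessel}
 |\psi(t)|\lesssim e^{-|t|/2},\qquad |t^j\psi^{(j)}(t)|\lesssim|t|^{2s}e^{-|t|/2}.
\end{equation}
Since $\|\phi(\omega\,\cdot)\|_{X,\omega}=\omega^s\|\phi\|_{X,1}$, these bounds and Galerkin stability imply
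\begin{equation}\label{eq:Psi}
 \|\Psi^S_z\|_{X,\omega}\lesssim\|\Psi_z\|_{X,\omega}\lesssim\omega^{-s},\qquad|\Psi_z(0)|=\omega^{-2s}.
\end{equation}

\subsection{Discrete spaces in $\Omega$}
Let $h_\ell=2^{-\ell}$. The error analysis uses only the following assumption on a sequence of subspaces $\U_\ell\subset H^1_0(\Omega)$, $\ell\ge0$.
\begin{itemize}
\item[(A)] There is $p\ge1$ such that $\dim\U_\ell\lesssim h_\ell^{-n}$ and $\inf_{W\in\U_\ell}\|v-W\|_1\lesssim h_\ell^p\|v\|_{p+1}$ for all $v\in\HH^{p+1}$.
\end{itemize}
We set $\U_{-1}=\{0\}$. Then (A) also holds for $\ell=-1$, because $\lambda_1>0$.

\begin{remark}[Examples]\label{re:ex}
(i) On a convex polytope $\HH^2\subset H^2(\Omega)$, so first degree elements on uniformly refined meshes satisfy (A) with $p=1$.

(ii) On a polygon, (A) holds for any integer $p$ with Lagrange elements of degree $p$ on graded meshes. Let $\mathcal K^j_r$ be the space of functions with $\varrho^{|\iota|-r}\partial^\iota v\in L^2(\Omega)$ for $|\iota|\le j$, where $\varrho$ is the distance to the vertices. By \cite{BNZ,LMN}, for small $\epsilon>0$ the map $\LL^{-1}:\mathcal K^{j-1}_{\epsilon-1}\to\mathcal K^{j+1}_{\epsilon+1}$ is bounded for all $j\ge1$. The same papers construct nested shape regular meshes, by splitting each triangle into four in fixed ratios, on which the $H^1$ interpolation error is $\lesssim h_\ell^p\|v\|_{\mathcal K^{p+1}_{\epsilon+1}}$. Now $\HH^0\subset\mathcal K^0_{\epsilon-1}$, $\HH^1\subset\mathcal K^1_{\epsilon-1}$ by Hardy's inequality, and $\mathcal K^j_{\epsilon+1}\subset\mathcal K^j_{\epsilon-1}$. Induction gives $\HH^{p+1}\subset\mathcal K^{p+1}_{\epsilon+1}$.

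(iii) On nonconvex polyhedra in $\R^3$, the anisotropic meshes of \cite{ALW} have $O(h^{-3})$ elements and give an $H^1$ error $\lesssim h\|g\|$ for the Poisson problem with datum $g$. This is (A) with $p=1$.
\end{remark}

Let $P_\ell$ and $R_\ell$ be the $L^2$ and Ritz projections onto $\U_\ell$, and let $\LL_\ell:\U_\ell\to\U_\ell$ be the discrete Laplacian. Put $T=\LL^{-1}$ and $T_\ell=\LL_\ell^{-1}P_\ell=R_\ell T$. For $f\in L^2(\Omega)$ we write
\[
 w(z)=(z+\LL)^{-1}f,\qquad w_\ell(z)=(z+\LL_\ell)^{-1}P_\ell f .
\]

\begin{lemma}[Representation formula]\label{le:rep}
The solution $\ve$ of \eqref{eq:weak} and its Galerkin approximation $V$ in $\U_\ell\otimes S$ are
\[
 \ve=\frac1{2\pi}\int_\R w(i\xi)\otimes\Psi_{-i\xi}\,d\xi,\qquad
 V=\frac1{2\pi}\int_\R w_\ell(i\xi)\otimes\Psi^S_{-i\xi}\,d\xi .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Psi}, $\|\Psi_z^S\|_{X,1}\lesssim|z|^{-s/2}+|z|^{-(1+s)/2}$. Cauchy's formula in the right half plane therefore gives
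\[
 \Psi^S_\lambda=\frac1{2\pi}\int_\R\frac{\Psi^S_{-i\xi}}{\lambda+i\xi}\,d\xi\qquad(\lambda>0).
\]
Insert this into $\ve=\sum_k(f,\varphi_k)\varphi_k\otimes\Psi_{\lambda_k}$, and into the analogous expansion of $V$ in the eigenfunctions of $\LL_\ell$. The integrals converge absolutely in $\|\cdot\|_\C$: by \eqref{eq:tensor} their integrands are $\lesssim\omega^{-1-s}(1+\omega)^{-1}\|f\|$, and $|d\xi|=2\omega\,d\omega$.
\end{proof}

\section{Truncation}\label{sec:trunc}
Given a height $\Y>0$, an integer $M\ge1$ and $\gamma>1$, consider the graded partition $y_k=(k/M)^\gamma\Y$, $0\le k\le M$, used in \cite{NOS}. Let $S=S(M,\Y)\subset X$ consist of the continuous piecewise polynomials of degree $q\ge1$ that vanish for $y\ge\Y$. Its dimension is $qM$.

Since $\Y$ will often be small, we need estimates that are explicit in $\omega\Y$. The grading condition and the treatment of the first interval below follow \cite{MPSV}.

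\begin{lemma}[Error in the extended variable]\label{le:y}
Let $\gamma>q/s$ and
\[
 \theta(\omega)=(\omega\Y)^{q/\gamma}M^{-q}+e^{-\omega\Y/8}.
\]
Then $\eta=\Psi_z-\Psi_z^S$ satisfies
\[
 \|\eta\|_{X,\omega}\lesssim\omega^{-s}\theta(\omega),\qquad|\eta(0)|\lesssim\omega^{-2s}\theta(\omega)^2 .
\]
\end{lemma}
\begin{proof}
Galerkin orthogonality gives
\begin{equation}\label{eq:square}
 d_s\eta(0)=\mathfrak a_z(\Psi_z,\eta)=\mathfrak a_z(\eta,\eta),
\end{equation}
so the second bound follows from the first. Put $Y=\omega\Y$ and $\tau=Y^{1/\gamma}/M$. By C\'ea's lemma and the scaling $t=\omega y$, it suffices to approximate $v(t)=\psi(t\sqrt z/\omega)$ in $\|\cdot\|_{X,1}$, on the nodes $t_k=(k\tau)^\gamma$, with error $\lesssim\tau^q+e^{-Y/8}$. If $\tau>1$ or $Y<1$, the zero function does this. Assume then that $\tau\le1\le Y$.

Let $v_0(t)=\chi(t/Y)v(t)$, where $\chi$ is smooth, equals $1$ on $[0,1/2]$, and vanishes on $[1,\infty)$. By \eqref{eq:bessel},
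\[
 \|v-v_0\|_{X,1}\lesssim e^{-Y/8},\qquad |t^jv_0^{(j)}(t)|\lesssim t^{2s}e^{-t/2}\quad(1\le j\le q+1).
\]
Approximate $v_0$ by the constant $v_0(t_1)$ on $[0,t_1]$, and on every other interval by its Lagrange interpolant at $q+1$ equispaced points that include the endpoints. The result is continuous and vanishes at $Y$. Call the error $e$.

On $[0,t_1]$ we have $|e'|\lesssim t^{2s-1}$ and $|e|\lesssim t_1^{2s}$. This interval thus contributes $\lesssim t_1^{2s}=\tau^{2\gamma s}\le\tau^{2q}$ to $\|e\|^2_{X,1}$. On $[t_k,t_{k+1}]$ with $k\ge1$ we have $t\approx t_k$, and the length of the interval is $\lesssim\min\{t,\tau t^{1-1/\gamma}\}$. By the unweighted interpolation estimate, these intervals contribute at most a constant times
\[
 \tau^{2q}\int_0^\infty t^{\alpha+2q-2q/\gamma}(1+t^2)|v_0^{(q+1)}|^2dt
 \lesssim\tau^{2q}\int_0^\infty t^{2s-1-2q/\gamma}(1+t^2)e^{-t}dt .
\]
The last integral is finite because $\gamma>q/s$.
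\end{proof}

As in \cite{BMNOSS}, choose a basis $\{\phi_i\}$ of $S$ with $(\phi_i,\phi_j)_{L^2_\alpha}=\delta_{ij}$ and $(\phi_i',\phi_j')_{L^2_\alpha}=\mu_i\delta_{ij}$. Set $c_i=d_s\phi_i(0)^2$. Then $\Psi^S_\lambda(0)=\sum_ic_i/(\mu_i+\lambda)$, so the Galerkin solution $V\in\U_\ell\otimes S$ satisfies
\begin{equation}\label{eq:diag}
 \tr V=\sum_{i=1}^{qM}c_i\,w_\ell(\mu_i).
\end{equation}

\begin{lemma}[Shifts and weights]\label{le:shifts}
We have $\mu_i\gtrsim\Y^{-2}$, and $\sum_ic_i\mu_i^{t/2-1}\lesssim\Y^{2s-t}$ for $t\in\{0,s\}$.
\end{lemma}
\begin{proof}
For $\phi\in S$, the Cauchy--Schwarz inequality gives $|\phi(y)|^2\lesssim\Y^{1-\alpha}\|\phi'\|^2_{L^2_\alpha}$. Hence $\|\phi\|_{L^2_\alpha}\lesssim\Y\|\phi'\|_{L^2_\alpha}$, which is the first claim. By \eqref{eq:square}, $\sum_ic_i/(\mu_i+\lambda)\le\lambda^{-s}$ for $\lambda>0$. It follows that $\sum_{\lambda<\mu_i\le2\lambda}c_i\mu_i^{t/2-1}\le3\lambda^{t/2-s}$. Sum this over dyadic $\lambda\gtrsim\Y^{-2}$.
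\end{proof}

\section{Finite element discretization and resolvent estimates}\label{sec:fem}
\subsection{Finite element discretization}
Fix a degree $q\ge1$ and parameters
\begin{equation}\label{eq:par}
 0<\delta\le\min\{s,1-s\},\qquad\beta=2q/\delta,\qquad\gamma>\beta,\qquad0<\kappa<n .
\end{equation}
Then $\gamma>q/s$. Set
\[
 \sigma=\kappa q(1-\beta/\gamma).
\]
Every $\sigma\in(0,qn)$ is obtained for suitable $\kappa$ and $\gamma$. Given a finest level $J$, let $N=h_J^{-n}$ and
\[
 M_\ell=\lceil2^{\kappa(J-\ell)}\rceil,\qquad\Y_\ell=h_\ell M_\ell^\beta,\qquad S_\ell=S(M_\ell,\Y_\ell)\qquad(0\le\ell\le J),
\]
with $S_{J+1}=\{0\}$. Let $V_{\ell,k}$ be the Galerkin solution of \eqref{eq:weak} in $\U_\ell\otimes S_k$. We use only $k=\ell$ and $k=\ell+1$, so the total number of unknowns is
\begin{equation}\label{eq:count}
 \sum_{\ell=0}^J\dim\U_\ell\,(\dim S_\ell+\dim S_{\ell+1})\lesssim\sum_{\ell=0}^J2^{n\ell}2^{\kappa(J-\ell)}\lesssim N .
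\end{equation}

To transfer functions to the finest level, let $B_\ell=(I+h_\ell^2\LL_\ell)^{-1}P_\ell$ and define on $\U_\ell$
\[
 D_\ell=B_\ell\LL_\ell=h_\ell^{-2}(I-B_\ell),\qquad\Pi_\ell=I+(T_J-T_\ell)D_\ell .
\]
These operators act in $\Omega$ only, and $\Pi_J=I$. Our approximations of $\ve$ and $u$ are
\begin{equation}\label{eq:method}
 \V=\sum_{\ell=0}^J\Pi_\ell Z_\ell,\qquad U=\tr\V,\qquad\text{where }Z_\ell=V_{\ell,\ell}-V_{\ell,\ell+1}.
\end{equation}
By \eqref{eq:count}, both lie in spaces of dimension $O(N)$ that do not depend on $f$. The function $\V$ is stored through the $Z_\ell$. If the spaces $\U_\ell$ are nested, then $\V\in\U_J\otimes\sum_\ell S_\ell$ and $U\in\U_J$.

\subsection{Resolvent estimates}
Define the spectral multiplier $m_\ell=\min\{1,h_\ell\LL^{1/2}\}$ and the norm $|g|_\ell=\|m_\ell^{p-1}g\|$. We shall often use that
\[
 |g|_{\ell+1}\le|g|_\ell\le\|g\|,\qquad\|m_\ell^{r}g\|\le h_\ell^a\|g\|_a\quad(0\le a\le r).
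\]
In this subsection $h=h_\ell$ and $\zeta=h\omega$.

\begin{lemma}[Basic estimates]\label{le:basic}
For $\ell\ge-1$, $f,g\in L^2(\Omega)$ and $0\le t\le1$,
\begin{align}
 \|(T-T_\ell)g\|_t&\lesssim h^{2-t}|g|_\ell,\label{eq:T}\\
 \|w(z)-w_\ell(z)\|_{1,\omega}&\lesssim\omega^{-1}(1+\zeta^{-1})\|m_\ell^{p+1}f\|,\label{eq:res}\\
 |g-B_\ell g|_\ell&\lesssim\|m_\ell^{p+1}g\|.\label{eq:B}
\end{align}
\end{lemma}
\begin{proof}
Write $g=g^-+g^+$, where $g^-$ contains the modes with $h^2\lambda_k\le1$. By (A),
\[
 \|(T-T_\ell)g\|_1\lesssim h^p\|g^-\|_{p-1}+\|Tg^+\|_1\lesssim h|g|_\ell .
\]
The identity $((T-T_\ell)g,g')=(\nabla(T-T_\ell)g,\nabla(T-T_\ell)g')$ gives \eqref{eq:T} for $t=0$, and \eqref{eq:tensor} gives it for $0<t<1$.

For \eqref{eq:res}, apply C\'ea's lemma in $\|\cdot\|_{1,\omega}$ with the approximant $R_\ell w^-$. Since $|z+\lambda|\approx\omega^2+\lambda$, we have $\|w^+\|_{1,\omega}\lesssim\omega^{-1}\|f^+\|$. By \eqref{eq:T},
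\[
 \|(I-R_\ell)w^-\|_{1,\omega}\lesssim h(1+\zeta)|\LL w^-|_\ell\lesssim h^{-1}(1+\zeta)\omega^{-2}\|m_\ell^{p+1}f\| .
\]

Finally, let $B=(I+h^2\LL)^{-1}$. The spectral theorem gives $|g-Bg|_\ell\le\|m_\ell^{p+1}g\|$, and \eqref{eq:res} with $z=h^{-2}$ gives $\|Bg-B_\ell g\|\lesssim\|m_\ell^{p+1}g\|$. This proves \eqref{eq:B}.
\end{proof}

\begin{lemma}[Large and small shifts]\label{le:two}
Let $\ell\ge-1$, $0\le a\le p+1-2s$, $\|f\|_a=1$ and $b=\max\{0,a+1-p\}$. If $\zeta\ge1$, then
\begin{equation}\label{eq:large}
 \|w-w_\ell\|_{1,\omega}\lesssim h^a\omega^{-1},\qquad|D_\ell w_\ell|_\ell\lesssim h^a\zeta^{-2}.
\end{equation}
If $\zeta\le2$, then
\begin{gather}
 \|w-R_\ell w\|_{1,\omega}\lesssim h^a\omega^{-1}\zeta^{1-b},\label{eq:ritz}\\
 \|R_\ell w-w_\ell\|_{1,\omega}\lesssim h^a\omega^{-1}\zeta^{2s},\qquad|\LL w-D_\ell w_\ell|_\ell\lesssim h^a.\label{eq:small}
\end{gather}
\end{lemma}
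\begin{proof}
\boxed{1} \emph{Large shifts.} The first bound is \eqref{eq:res}. For the second, \eqref{eq:B} gives
\[
 h^2|D_\ell w_\ell|_\ell\lesssim\|m_\ell^{p+1}w_\ell\|\le\|m_\ell^{p+1}w\|+\|w-w_\ell\|\lesssim h^a\omega^{-2}.
\]

\noindent\boxed{2} \emph{Small shifts.} Note that $0\le b\le2-2s$ and $p+1-a\ge2-b$. In the variable $x=h\sqrt\lambda$, the spectral theorem yields
\[
 |\LL w|_\ell\lesssim h^a\sup_{x>0}\frac{\min\{1,x\}^{p-1}x^{2-a}}{\zeta^2+x^2}\lesssim h^a\zeta^{-b}.
\]
By \eqref{eq:T}, $\|w-R_\ell w\|_t\lesssim h^{a+2-t}\zeta^{-b}$, which implies \eqref{eq:ritz}. The function $\rho=R_\ell w-w_\ell$ solves $(z+\LL_\ell)\rho=zP_\ell(R_\ell w-w)$. Testing with $\rho$ gives
\[
 \|\rho\|_{1,\omega}\lesssim\omega\|w-R_\ell w\|\lesssim h^a\omega^{-1}\zeta^{2-b}\lesssim h^a\omega^{-1}\zeta^{2s}.
\]
This is the first bound in \eqref{eq:small}. It also shows that $\omega^2\|w-w_\ell\|\lesssim h^a$.

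Next, $\LL w=f-zw$ and $D_\ell w_\ell=B_\ell(f-zw_\ell)$, so that
\[
 \LL w-D_\ell w_\ell=(I-B_\ell)\LL w-zB_\ell(w-w_\ell).
\]
Since $\|\LL w\|_a\le1$ and $B_\ell$ is a contraction in $L^2(\Omega)$, estimate \eqref{eq:B} completes the proof.
\end{proof}

\begin{proposition}[Localization of level differences]\label{pr:diff}
Let $0\le a\le p+1-2s$, $\|f\|_a=1$ and $\Lambda(\zeta)=\min\{\zeta,\zeta^{-1}\}^\delta$. For $0\le\ell\le J$, the function $v_\ell=\Pi_\ell w_\ell-\Pi_{\ell-1}w_{\ell-1}$ satisfies
\begin{equation}\label{eq:diff}
 \|v_\ell(z)\|_{1,\omega}\lesssim h_\ell^{a+s}\,\omega^{s-1}\Lambda(h_\ell\omega).
\end{equation}
\end{proposition}
\begin{proof}
Let $j\in\{\ell-1,\ell\}$. By \eqref{eq:T}, $\|(T_J-T_j)g\|_{1,\omega}\lesssim h(1+\zeta)|g|_j$. If $\zeta\ge1$, we apply \eqref{eq:large} to
\[
 w-\Pi_jw_j=(w-w_j)-(T_J-T_j)D_jw_j
\]
and obtain $\|v_\ell\|_{1,\omega}\lesssim h^a\omega^{-1}$. If $\zeta\le1$, then $h_j\omega\le2$. We apply \eqref{eq:small} to
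\[
 R_Jw-\Pi_jw_j=(R_jw-w_j)+(T_J-T_j)(\LL w-D_jw_j)
\]
and obtain $\|v_\ell\|_{1,\omega}\lesssim h^a\omega^{-1}(\zeta^{2s}+\zeta)$. The claim follows because $h^a\omega^{-1}=h^{a+s}\omega^{s-1}\zeta^{-s}$ and $\delta\le\min\{s,1-s\}$.
\end{proof}

\section{Error estimates}\label{sec:err}
\subsection{Upper bounds}
Let $\ve_J$ be the Galerkin solution of \eqref{eq:weak} in $\U_J\otimes X$. We estimate $\ve-\ve_J$ first, and then $\ve_J-\V$.

\begin{proposition}[Semidiscrete error]\label{pr:semi}
Assume (A). Then
\begin{align*}
 \|\ve-\ve_J\|_\C&\lesssim h_J^{a+s}\|f\|_a&&\text{for }0\le a\le p-s,\\
 \|u-\tr\ve_J\|_s&\lesssim h_J^{a+s}\|f\|_a&&\text{for }0\le a\le p+1-2s .
\end{align*}
\end{proposition}
\begin{proof}
Let $h=h_J$ and $\|f\|_a=1$. Define
\[
 \ve^\flat=\frac1{2\pi}\int_{|\xi|\le h^{-2}}w(i\xi)\otimes\Psi_{-i\xi}\,d\xi=\sum_k(f,\varphi_k)\,\varphi_k\otimes\Phi_k .
\]
By Lemma~\ref{le:rep},
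\[
 \ve-\ve_J=(I-R_J)\ve^\flat+\int_{|\xi|\le h^{-2}}(R_Jw-w_J)\otimes\Psi_{-i\xi}\frac{d\xi}{2\pi}+\int_{|\xi|>h^{-2}}(w-w_J)\otimes\Psi_{-i\xi}\frac{d\xi}{2\pi}.
\]
We bound the two integrals by \eqref{eq:tensor}, \eqref{eq:Psi}, \eqref{eq:large} and \eqref{eq:small}. Their energy norms, and hence the $\HH^s$ norms of their traces, are at most a constant times
\[
 h^{a+s}\int_0^\infty\min\{\zeta,\zeta^{-1}\}^s\frac{d\zeta}\zeta\lesssim h^{a+s}.
\]

In the first term we integrate mode by mode, which avoids a logarithm at the limiting values of $a$. Let $x_k=\min\{1,h\sqrt{\lambda_k}\}$ and $t\in\{0,s,1\}$. Since $0<(s+t)/2<1$,
\[
 \lambda_k\int_{|\xi|\le h^{-2}}\frac{|\xi|^{-(s+t)/2}}{|\lambda_k+i\xi|}\,d\xi\lesssim(x_k/h)^{2-s-t}.
\]
By \eqref{eq:Psi}, this bounds $\lambda_k\|\Phi_k'\|_{L^2_\alpha}$ for $t=0$, $\lambda_k|\Phi_k(0)|$ for $t=s$, and $\lambda_k\|\Phi_k\|_{L^2_\alpha}$ for $t=1$.

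We now use \eqref{eq:T} in the form $\|(I-R_J)v\|_t\lesssim h^{2-t}|\LL v|_J$, together with the orthogonality of the $\varphi_k$. We apply it to $\partial_y\ve^\flat(\cdot,y)$ with $t=0$, to $\tr\ve^\flat$ with $t=s$, and to $\ve^\flat(\cdot,y)$ with $t=1$. After taking the $L^2_\alpha$ norm in the first and last cases, each of the three is bounded by a constant times
\[
 h^s\|m_J^{p+1-s-t}f\|\le h^{a+s},\qquad\text{provided }a\le p+1-s-t .
\]
The cases $t=0,1$ give the energy estimate, and $t=s$ gives the trace estimate.
\end{proof}

For use in \S\ref{sec:cost} we record that the bound on $\Phi_k(0)$ gives
\begin{equation}\label{eq:flat}
 |\LL\tr\ve^\flat|_J\lesssim h_J^{a+2s-2}\|f\|_a\qquad(0\le a\le p+1-2s).
\end{equation}

\begin{theorem}[Optimal error estimates]\label{th:main}
Assume (A) and \eqref{eq:par}, and let $f\in\HH^a(\Omega)$ with $a\ge0$. The method \eqref{eq:method} has $O(N)$ unknowns. If $a\le p-s$ and $\sigma>a+s$, then
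\begin{equation}\label{eq:energy}
 \|\nabla(\ve-\V)\|_{L^2(\C,y^\alpha)}\lesssim N^{-(a+s)/n}\|f\|_{\HH^a(\Omega)} .
\end{equation}
If $a\le p+1-2s$ and $2\sigma>a+s$, then
\begin{equation}\label{eq:trace}
 \|u-U\|_{\HH^s(\Omega)}\lesssim N^{-(a+s)/n}\|f\|_{\HH^a(\Omega)} .
\end{equation}
In particular, if $qn>p$, a single choice of parameters with $\sigma>p$ gives both estimates in their full ranges of $a$.
\end{theorem}
\begin{proof}
Let $\|f\|_a=1$ and $\eta_\ell=\Psi_{-i\xi}-\Psi^{S_\ell}_{-i\xi}$. Let $\theta_\ell$ be the function of Lemma~\ref{le:y} for the space $S_\ell$. Rearranging \eqref{eq:method} gives
\[
 \V=\sum_{\ell=0}^J(\Pi_\ell V_{\ell,\ell}-\Pi_{\ell-1}V_{\ell-1,\ell}).
\]
Since $\sum_{\ell=0}^J v_\ell=w_J$, Lemma~\ref{le:rep} yields
\[
 \ve_J-\V=\sum_{\ell=0}^J\frac1{2\pi}\int_\R v_\ell(i\xi)\otimes\eta_\ell\,d\xi .
\]
From \eqref{eq:tensor}, \eqref{eq:diff} and Lemma~\ref{le:y} we deduce
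\[
 \|\ve_J-\V\|_\C\lesssim\sum_{\ell=0}^Jh_\ell^{a+s}E_{\ell,1},\qquad
 \|\tr\ve_J-U\|_s\lesssim\sum_{\ell=0}^Jh_\ell^{a+s}E_{\ell,2},
\]
where
\[
 E_{\ell,j}=\int_0^\infty\Lambda(h_\ell\omega)\,\theta_\ell(\omega)^j\,\frac{d\omega}\omega .
\]
Write $M=M_\ell$ and $\zeta=h_\ell\omega$, so that $\omega\Y_\ell=\zeta M^\beta$. For $j=1,2$,
\begin{equation}\label{eq:E}
\begin{aligned}
 E_{\ell,j}&\lesssim M^{-jq(1-\beta/\gamma)}\int_0^\infty\zeta^{jq/\gamma}\Lambda(\zeta)\frac{d\zeta}\zeta+\int_0^\infty e^{-\zeta M^\beta/8}\zeta^\delta\frac{d\zeta}\zeta\\
 &\lesssim M^{-jq(1-\beta/\gamma)}+M^{-2q}\lesssim2^{-j\sigma(J-\ell)} .
\end{aligned}
\end{equation}
Here we used $2q/\gamma<\delta$ and $\beta\delta=2q$. If $j\sigma>a+s$, then
\[
 \sum_{\ell=0}^Jh_\ell^{a+s}E_{\ell,j}\lesssim h_J^{a+s}\sum_{\ell=0}^J2^{(a+s-j\sigma)(J-\ell)}\lesssim h_J^{a+s}.
\]
Proposition~\ref{pr:semi} and $h_J=N^{-1/n}$ finish the proof.
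\end{proof}

\begin{remark}[First degree elements]
Let $p=q=1$ and $n\ge2$. The choice $\kappa=3/2$, $\gamma=4\beta$ gives $\sigma=9/8$, and \eqref{eq:intro} follows with $a=1-s$ and $a=2-2s$. For $n=1$, the trace estimates still hold with $q=1$ and $\sigma>1-s/2$, while the energy estimate in \eqref{eq:intro} holds with $q=2$ and $\sigma>1$. We have not optimized the parameters or tracked the dependence of the constants on $s$.
\end{remark}

Below the limiting regularity for the energy norm, the operators $\Pi_\ell$ can be omitted.

\begin{corollary}[Sparse Galerkin method]\label{co:sparse}
Assume (A) and \eqref{eq:par}. Let $0\le a<p-s$, $\delta\le p-s-a$ and $\sigma>a+s$. The space $\sum_{\ell=0}^J\U_\ell\otimes(S_\ell+S_{\ell+1})$ has dimension $O(N)$, and the Galerkin solution of \eqref{eq:weak} in it satisfies \eqref{eq:energy}.
\end{corollary}
\begin{proof}
We have $1-b-s=\min\{1-s,p-s-a\}\ge\delta$. Lemma~\ref{le:two} therefore shows that $w_\ell-w_{\ell-1}$ satisfies \eqref{eq:diff}. The proof of Theorem~\ref{th:main} then applies to $\sum_\ell Z_\ell$, which belongs to the space. The Galerkin solution is the best approximation in $\|\cdot\|_\C$.
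\end{proof}

For instance, on a polygon, quadratic elements in $\Omega$ and linear elements in $y$ give a Galerkin method with error $\lesssim N^{-1/2}\|f\|_{1-s}$.

\subsection{Lower bounds}
The first bound is the classical argument for widths of ellipsoids \cite{Pinkus}. It shows that the orders in Theorem~\ref{th:main} cannot be improved.

\begin{proposition}[Optimality]\label{pr:width}
Let $a\ge0$. For every subspace $\mathbb W\subset\HH^s$ of dimension at most $N$ there is $f$ with $\|f\|_a=1$ and $\inf_{W\in\mathbb W}\|u-W\|_s\gtrsim N^{-(a+s)/n}$. The same holds for the approximation of $\ve$ in $\|\cdot\|_\C$ from subspaces of the energy space.
\end{proposition}
\begin{proof}
Some $u\ne0$ in the span of $\varphi_1,\dots,\varphi_{N+1}$ is $\HH^s$-orthogonal to $\mathbb W$. With $f=\LL^su$, its distance to $\mathbb W$ is $\|u\|_s\ge\lambda_{N+1}^{-(a+s)/2}\|f\|_a$. Now apply Weyl's law. The second claim follows by taking traces.
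\end{proof}

The second bound shows that Corollary~\ref{co:sparse} fails for $p=1$ and $a=1-s$, which is the setting of \eqref{eq:NOS}.

\begin{proposition}[Sums of tensor products lose a logarithm]\label{pr:log}
Let $\U_\ell$ be the piecewise linear spaces on nested, shape regular, quasi-uniform simplicial meshes of size $\approx h_\ell$. Let $\mathbb V=\sum_{\ell=0}^J\U_\ell\otimes X_\ell$, where $J$ and the finite dimensional spaces $X_\ell\subset X$ are arbitrary. If $\varepsilon$ is small enough and
\[
 \inf_{W\in\mathbb V}\|\ve-W\|_\C\le\varepsilon\|f\|_{1-s}\qquad\forall f\in\HH^{1-s},
\]
then $\dim\mathbb V\gtrsim\varepsilon^{-n}|\log\varepsilon|$.
\end{proposition}
\begin{proof}
Fix $\ell\ge0$ and let $S=\sum_{j>\ell}X_j$. Let $Q$ be the $L^2_\alpha$-projection onto $S$. By nestedness,
\[
 \U_\ell\otimes S\subset\mathbb V\subset\U_\ell\otimes X+H^1_0(\Omega)\otimes S .
\]
Thus $(I-R_\ell)\otimes(I-Q)$ annihilates $\mathbb V$. It is a contraction on $\HH^1\otimes L^2_\alpha$, whose norm is dominated by $\|\cdot\|_\C$.

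Take an eigenpair $(\lambda,\varphi)$ and $f=\lambda^{(s-1)/2}\varphi$. Then $\ve=c\lambda^{-1}\varphi\otimes e_\lambda$, where $e_\lambda=c^{-1}\lambda^{(1-s)/2}\psi(\sqrt\lambda\,\cdot)$ is a unit vector in $L^2_\alpha$ and $c=\|\psi\|_{L^2_\alpha}$. Consequently,
\[
 \lambda^{-1}\|(I-R_\ell)\varphi\|_1\,\|(I-Q)e_\lambda\|_{L^2_\alpha}\lesssim\varepsilon .
\]
The function $R_\ell\varphi$ is harmonic on each element. Testing with element bubbles, as in the efficiency proof for residual estimators \cite{Verfurth}, gives
\[
 h_\ell\|\lambda\varphi\|\lesssim\|(I-R_\ell)\varphi\|_1+h_\ell^2\|\lambda\varphi\|_1 .
\]
Hence $\|(I-R_\ell)\varphi\|_1\gtrsim h_\ell\lambda$ whenever $\lambda\le c_0h_\ell^{-2}$, for a small constant $c_0$. We may therefore choose $\ell$ with $h_\ell\approx\varepsilon$ such that $\|(I-Q)e_\lambda\|_{L^2_\alpha}\le1/2$ for all these eigenvalues.

By Weyl's law, we can select $K\gtrsim|\log\varepsilon|$ of them with consecutive ratios at least $2$. By \eqref{eq:bessel}, $|(e_\lambda,e_{\lambda'})_{L^2_\alpha}|\lesssim(\lambda/\lambda')^{(1-s)/2}$ for $\lambda\le\lambda'$. The Gram matrix of the selected vectors thus has bounded row sums, and hence bounded norm. Expanding in an orthonormal basis of $S$, we find
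\[
 \tfrac34K\le\sum_\lambda\|Qe_\lambda\|^2_{L^2_\alpha}\lesssim\dim S .
\]
Finally, $\dim\mathbb V\ge\dim\U_\ell\,\dim S\gtrsim\varepsilon^{-n}K$.
\end{proof}

\section{Computational complexity}\label{sec:cost}
We now count arithmetic operations, in exact arithmetic. We add the following assumption, which holds for the simplicial meshes in Remark~\ref{re:ex}(i) and (ii).
\begin{itemize}
\item[(B)] The $\U_\ell$ are Lagrange spaces of fixed degree on nested, conforming, uniformly shape regular simplicial meshes with $O(h_\ell^{-n})$ elements. The diameter of each element is comparable to that of its parent.
\end{itemize}
The first lemma is a version of the algebraic multilevel iteration \cite{AV}. We include a proof that covers graded meshes and all shifts.

\begin{lemma}[Solver for shifted problems]\label{le:solver}
Assume (B). Uniformly in $\omega\ge0$, the Galerkin system for $\omega^2+\LL$ on $\U_\ell$ can be solved with relative error $1/2$ in $\|\cdot\|_{1,\omega}$ in $O(h_\ell^{-n})$ operations.
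\end{lemma}
\begin{proof}
We construct symmetric linear solvers by induction, in steps of $k$ levels. For $\ell<k$ we solve directly. For $\ell\ge k$ we use the additive Schwarz preconditioner whose subspaces are $\U_{\ell-k}$ and the spans of the individual nodal basis functions of levels $\ell-k+1,\dots,\ell$.

Let $\mathsf h_j$ be the local mesh size on level $j$. For $j<\ell$, let $I_j$ be a Cl\'ement operator into $\U_j$ that is stable in $L^2(\Omega)$ and $H^1_0(\Omega)$ and satisfies $\|\mathsf h_j^{-1}(v-I_jv)\|\lesssim\|v\|_1$. Let $I_\ell=I$. Decompose $v\in\U_\ell$ into $I_{\ell-k}v$ and the functions $v^j=(I_j-I_{j-1})v$. Since $\mathsf h_j\approx\mathsf h_{j-1}$, the nodal components $v^j_i$ of $v^j$ satisfy
\[
 \sum_i\|v^j_i\|_{1,\omega}^2\lesssim\|\mathsf h_j^{-1}v^j\|^2+\omega^2\|v^j\|^2\lesssim\|v\|^2_{1,\omega}.
\]
Together with finite overlap on each level, this bounds the condition number by $Ck^2$ \cite{Xu}, with $C$ independent of $k$, $\ell$ and $\omega$.

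Replacing the exact solve on $\U_{\ell-k}$ by the solver already constructed changes the condition number by at most a factor $3$. Then $O(k^2)$ damped Richardson steps give a symmetric solver with relative error $1/2$. Its cost satisfies $\mathsf W_\ell\le Ck^2(2^{n\ell}+\mathsf W_{\ell-k})$. Fixing $k$ with $Ck^2\le2^{nk-1}$ gives $\mathsf W_\ell\lesssim2^{n\ell}$.
\end{proof}

\begin{lemma}[Inexact solves]\label{le:inexact}
Assume (A) and (B). Let $\nu\ge p+2$ be an integer and let $\omega>0$. From the load vector of $g\in L^2(\Omega)$ on $\U_\ell$, one can compute $\tilde w,\tilde T_\ell g\in\U_\ell$ in $O(\nu h_\ell^{-n})$ operations such that
\begin{align}
 \|(\omega^2+\LL_\ell)^{-1}P_\ell g-\tilde w\|_{1,\omega}&\lesssim2^{-\nu}\omega^{-1}\bigl(1+(h_\ell\omega)^{-1}\bigr)\|m_\ell^{p+1}g\|,\label{eq:ina}\\
 \|T_\ell g-\tilde T_\ell g\|_s&\lesssim2^{-\nu}h_\ell^{2-s}|g|_\ell .\label{eq:inb}
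\end{align}
\end{lemma}
\begin{proof}
\boxed{1} \emph{Nested iteration.} On each level $j=0,\dots,\ell$, start from the result of the previous level and apply $\nu$ residual corrections with the solver of Lemma~\ref{le:solver}. Let $\epsilon_j$ be the right hand side of \eqref{eq:res} on level $j$, with datum $g$. Then $\epsilon_{j-1}\le2^{p+1}\epsilon_j$. The algebraic errors $r_j$, measured in $\|\cdot\|_{1,\omega}$, satisfy
\[
 r_j\le2^{-\nu}(r_{j-1}+C\epsilon_{j-1}),\qquad r_{-1}=0 .
\]
Hence $r_\ell\lesssim2^{-\nu}\epsilon_\ell$, which is \eqref{eq:ina}. For $\omega=0$ the same argument applies with $\epsilon_j=h_j|g|_j$. It gives $\tilde v\in\U_\ell$ such that $e_\ell=T_\ell g-\tilde v$ satisfies $\|e_\ell\|_1\lesssim2^{-\nu}h_\ell|g|_\ell$.

\noindent\boxed{2} \emph{Coarse corrections.} For $j=\ell-1,\dots,0$, use two steps of the solver to approximate $R_je_{j+1}$ by $\tilde e_j\in\U_j$. Then $e_j=R_je_{j+1}-\tilde e_j$ satisfies $\|e_j\|_1\le\frac14\|e_{j+1}\|_1$. The right hand side on level $j$ is the restriction of the residual on level $j+1$, so the total cost is $O(h_\ell^{-n})$. Set $\tilde T_\ell g=\tilde v+\sum_j\tilde e_j$. Then
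\[
 T_\ell g-\tilde T_\ell g=\sum_{j=-1}^{\ell-1}(I-R_j)e_{j+1}.
\]
Duality and \eqref{eq:tensor} give $\|(I-R_j)v\|_s\lesssim h_j^{1-s}\|v\|_1$. Since $\sum_{j<\ell}h_j^{1-s}4^{j-\ell}\lesssim h_\ell^{1-s}$, we obtain \eqref{eq:inb}.
\end{proof}

\begin{theorem}[Linear complexity]\label{th:cost}
Assume (B) and the hypotheses of \eqref{eq:trace}. Given the load vector of $f$ on $\U_J$ and the numbers $\mu_i,c_i$ of the spaces $S_\ell$, one can compute $\tilde U\in\U_J$ in $O(N)$ operations such that
\[
 \|u-\tilde U\|_{\HH^s(\Omega)}\lesssim N^{-(a+s)/n}\|f\|_{\HH^a(\Omega)} .
\]
\end{theorem}
\begin{proof}
Let $\|f\|_a=1$. Put $U_\ell=\tr Z_\ell$, $g_\ell=D_\ell U_\ell$ and $G=\sum_\ell g_\ell$. Then
\begin{equation}\label{eq:U}
 U=\sum_{\ell=0}^J(U_\ell-T_\ell g_\ell)+T_JG .
\end{equation}
We perform every solve on level $\ell$ by Lemma~\ref{le:inexact}, with $\nu=\nu_\ell=K(J-\ell+1)$. The integer $K\ge p+2$ is fixed in Step 3.

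\noindent\boxed{1} \emph{Size of $G$.} As in the proof of Theorem~\ref{th:main},
\[
 G=\int_\R D_Jw_J\,\Psi_{-i\xi}(0)\frac{d\xi}{2\pi}-\sum_{\ell=0}^J\int_\R(D_\ell w_\ell-D_{\ell-1}w_{\ell-1})\,\eta_\ell(0)\frac{d\xi}{2\pi}.
\]
With $\zeta=h_\ell\omega$, Lemma~\ref{le:two} gives
\[
 |D_\ell w_\ell-D_{\ell-1}w_{\ell-1}|_J\lesssim h_\ell^a\min\{1,\zeta^{-2}\}.
\]
Since $\zeta^{2-2s}\min\{1,\zeta^{-2}\}\le\Lambda(\zeta)$, the $\ell$-th term of the sum is $\lesssim h_\ell^{a+2s-2}E_{\ell,2}$ in the norm $|\cdot|_J$. By the same lemma, the first integral differs from $\LL\tr\ve^\flat$ by $O(h_J^{a+2s-2})$ in this norm. Now \eqref{eq:flat}, \eqref{eq:E} and $a+2s-2<2\sigma$ imply $|G|_J\lesssim h_J^{a+2s-2}$.

\noindent\boxed{2} \emph{Errors on level $\ell$.} Write $h=h_\ell$. Let $\Theta$ denote any quantity bounded by $C2^{C(J-\ell)}$ with $C$ independent of $K$. For $k\in\{\ell,\ell+1\}$, $k\le J$, we have $\Y_k\le\Theta h$, so the shifts of $S_k$ satisfy $(h\sqrt{\mu_i})^{-1}\le\Theta$.

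Compute $\tilde U_\ell$ from \eqref{eq:diag} with inexact solves. By \eqref{eq:ina}, \eqref{eq:tensor} and Lemma~\ref{le:shifts},
\[
 \|U_\ell-\tilde U_\ell\|_t\le2^{-\nu}\Theta h^{a+2s-t}\qquad(t\in\{0,s\}).
\]
By \eqref{eq:res},
\[
 \|m_\ell^{p+1}w_\ell(\mu_i)\|\le\|m_\ell^{p+1}w(\mu_i)\|+\|w(\mu_i)-w_\ell(\mu_i)\|\le\Theta h^a\mu_i^{-1}.
\]
With Lemma~\ref{le:shifts} and the previous bound, this gives $\|m_\ell^{p+1}\tilde U_\ell\|\le\Theta h^{a+2s}$.

Next compute an approximation $\tilde W_\ell$ of $B_\ell\tilde U_\ell=h^{-2}(h^{-2}+\LL_\ell)^{-1}\tilde U_\ell$. By \eqref{eq:ina}, its $L^2$ error is $\lesssim2^{-\nu}\|m_\ell^{p+1}\tilde U_\ell\|$. Set $\tilde g_\ell=h^{-2}(\tilde U_\ell-\tilde W_\ell)$. The operator $D_\ell$ has $L^2$ norm at most $h^{-2}$. Using this and \eqref{eq:B}, we obtain
\[
 \|g_\ell-\tilde g_\ell\|\le2^{-\nu}\Theta h^{a+2s-2},\qquad|\tilde g_\ell|_\ell\le\Theta h^{a+2s-2}.
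\]

\noindent\boxed{3} \emph{Total error.} Set $\tilde G=\sum_\ell\tilde g_\ell$ and $\tilde U=\sum_\ell(\tilde U_\ell-\tilde T_\ell\tilde g_\ell)+\tilde T_J\tilde G$. By \eqref{eq:U},
\[
 U-\tilde U=\sum_{\ell=0}^J\Bigl[(U_\ell-\tilde U_\ell)+(T_J-T_\ell)(g_\ell-\tilde g_\ell)-(T_\ell-\tilde T_\ell)\tilde g_\ell\Bigr]+(T_J-\tilde T_J)\tilde G .
\]
Step 2, \eqref{eq:T} and \eqref{eq:inb} bound the $\HH^s$ norm of the $\ell$-th bracket by $2^{-\nu_\ell}\Theta h_\ell^{a+s}$. For $K$ large enough these bounds sum to $O(h_J^{a+s})$, and also $\|G-\tilde G\|\lesssim h_J^{a+2s-2}$. By Step 1 and \eqref{eq:inb}, the last term is then $\lesssim h_J^{2-s}|\tilde G|_J\lesssim h_J^{a+s}$. The error estimate now follows from \eqref{eq:trace}.

\noindent\boxed{4} \emph{Cost.} Load vectors are obtained by restriction or by multiplication with a mass matrix. Sums over the levels are formed by successive prolongation. Level $\ell$ requires $O(M_\ell)$ solves. Since $\kappa<n$, the total cost is at most a constant times
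\[
 \sum_{\ell=0}^J(J-\ell+1)2^{\kappa(J-\ell)}2^{n\ell}\lesssim N.\qedhere
\]
\end{proof}

\begin{remark}[One dimensional eigenproblems]
The numbers $\Y^2\mu_i$ and $\Y^{2-2s}c_i$ depend only on $s$, $q$, $\gamma$ and $M$, so they can be tabulated like the nodes and weights of a quadrature rule. Alternatively, if $qn>3p$, we may take $\kappa=n/3$ and still have $\sigma>p$. Then $\sum_\ell M_\ell^3\lesssim N$, so the customary cubic cost of a dense eigensolver also fits in the bound.
\end{remark}

\section{Fractional powers of general elliptic operators}\label{sec:general}
Let $\LL v=-\operatorname{div}(A\nabla v)+cv$, where $A$ is bounded, symmetric and uniformly positive definite, and $0\le c\in L^\infty(\Omega)$. The extension of \cite{ST} is obtained by replacing the Dirichlet form of $\Omega$ in \eqref{eq:weak} by the bilinear form of $\LL$. Define $\HH^t$, $\|\cdot\|_\C$ and the discrete operators with this form.

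Apart from Remark~\ref{re:ex} and Proposition~\ref{pr:log}, our arguments use only the spectral theorem, the assumptions on $\U_\ell$, and the equivalence of $\|\cdot\|_1$ with the $H^1_0$ norm. This equivalence also gives $\lambda_k\approx k^{2/n}$, by the min-max principle. The same proofs therefore yield the following result.

\begin{theorem}[General operators]
Under their stated hypotheses, Theorems~\ref{th:main} and \ref{th:cost}, Corollary~\ref{co:sparse} and Proposition~\ref{pr:width} hold for this operator $\LL$.
\end{theorem}

\begin{remark}[Validity of (A)]
If $A$ is Lipschitz and $\Omega$ is a convex polytope, then Remark~\ref{re:ex}(i) still applies. For arbitrary $A$, $c$ and $\Omega$, one can use the spaces of numerical homogenization \cite{Owhadi}. Let $\U_\ell$ be the image under $T$ of the piecewise constants on a Cartesian grid of size $h_\ell$, restricted to $\Omega$. Extend functions by zero and denote cell averages by a bar. For $v\in H^1_0(\Omega)$,
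\[
 |(g-\bar g,v)|=|(g,v-\bar v)|\lesssim h_\ell\|g\|\,\|v\|_1 .
\]
Thus $\|Tg-T\bar g\|_1\lesssim h_\ell\|g\|$, which is (A) with $p=1$. These spaces do not satisfy (B), so for them we obtain the error estimates but not the operation count.
\end{remark}

\end{document}
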